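\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Int}{\operatorname{int}}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title[Stabilized splittings and solenoids]
{Stabilized Heegaard splittings and Williams solenoid attractors in 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K30, 37C70, 37D45}
\keywords{Heegaard splitting, solenoid attractor, mutual braiding, Hempel distance}

\begin{abstract}
We show that every diffeomorphism of every closed connected 3--manifold is isotopic to one whose non-wandering set consists of two Williams solenoids, an attractor and a repeller. This settles the realization question of Jiang, Ni and Wang for Williams solenoids. The defining handlebodies can have any genus $n\geq2$ greater than the Heegaard genus. The bound is sharp: for each $g\geq2$, infinitely many hyperbolic 3--manifolds of Heegaard genus $g$ require genus $g+1$. We also give a condition on a Heegaard diagram under which no extra handle is needed.
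\end{abstract}

\maketitle

\section{Introduction}

Smale's solenoid \cite{Sm} is the intersection of the forward images of a solid torus which is wound several times inside itself. Williams \cite{Wi1,Wi2} replaced the core circle by a branched 1--manifold. The resulting attractors are intersections of nested handlebodies, and we call the genus of the defining handlebody the \emph{genus} of the solenoid. It is easy to place such an attractor in a 3--manifold. It is much harder to exclude all other recurrence apart from a repeller of the same kind. This leads to the question of Jiang, Ni and Wang \cite{JNW}.

{\bf Question:} Which closed 3--manifolds carry a diffeomorphism $f$ whose non-wandering set $\Omega(f)$ is made of solenoid attractors and repellers?

Gibbons \cite{Gi} found examples on $S^3$. For Smale solenoids in orientable manifolds, the answer given in \cite{JNW} is the lens spaces $L(p,q)$ with $p\neq0$. Ma and Yu \cite{MY} proved that solenoids of genus two force the Heegaard genus $g(M)$ to be at most two, and they built examples from alternating Heegaard diagrams. Wang and Zhang \cite{WZ} extended the construction to weakly alternating diagrams. They obtained infinitely many manifolds of genus two, among them half of the prism manifolds, the Poincar\'e sphere and the integer surgeries on the figure eight knot. Other pairs of one-dimensional attractors and repellers, again on special manifolds, appear in \cite{BG,BGPY}.

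Our first result says that for Williams solenoids there is no restriction on the manifold, nor on the isotopy class.

\begin{theorem}\label{all}
Let $M$ be a closed connected 3--manifold, orientable or not, and let $n\geq\max\{2,g(M)+1\}$. Every diffeomorphism of $M$ is isotopic to a diffeomorphism $f$ such that $\Omega(f)$ consists of two Williams solenoids of genus $n$, one attractor and one repeller.
\end{theorem}

The defining handlebodies can be taken isotopic to the two sides of any given stabilized Heegaard splitting of genus $n$. Let $s(M)$ be the least $n$ for which $M$ carries such an $f$ with both solenoids of genus at most $n$. One might expect that $s(M)=g(M)$ apart from a few exceptions. This is false.

\begin{theorem}\label{sharp}
Every closed connected orientable 3--manifold satisfies
$$g(M)\leq s(M)\leq g(M)+1.$$
For each $g\geq2$ there are infinitely many hyperbolic 3--manifolds with $g(M)=g$ and $s(M)=g+1$.
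\end{theorem}

In particular the necessary condition of Ma and Yu is not sufficient. The lower bound is also attained in every genus $g\geq2$. For this it suffices to control one curve on each side of a Heegaard diagram. We call such diagrams weakly positive (Definition \ref{wp}).

\begin{theorem}\label{pos}
If a closed orientable 3--manifold $M$ has a weakly positive Heegaard diagram of genus $n\geq2$, then the conclusion of Theorem \ref{all} holds for this $n$. This applies to
\begin{itemize}
\item every Seifert fibred space $S^2(a,b,c)$ over $S^2$ with three singular fibres, with $n=2$;
\item every $M=M_0\,\#\,L(p,q)$ with $M_0\neq S^3$ and $p\geq2$, with $n=g(M)$.
\end{itemize}
\end{theorem}

The first class contains all prism manifolds. It answers the question about Seifert fibred spaces at the end of \cite{WZ}.

As in \cite{JNW,MY,WZ}, we obtain $f$ by moving the spines of two handlebodies until each is braided about the other. This is a version for graphs of the mutual braiding of open books \cite{Ru,MR}. Bode and Hsueh \cite{BH} showed that two bindings can be mutually braided if each is in arc presentation with respect to the other, and the last step of our proof is of this kind. The new ingredient is a general way to reach such a position, by putting the two curves on a common Heegaard surface.

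In Section \ref{def} we give the definitions and construct $f$ from mutually braided spines. In Section \ref{braid} we braid the spines. In Section \ref{man} we prove Theorems \ref{all} and \ref{pos}. In Section \ref{need} we prove Theorem \ref{sharp}, and we end with what remains open.

\section{Basic definitions and constructions}\label{def}

Throughout, $M$ is a closed connected smooth 3--manifold. Handlebodies may have corners, and before Section \ref{need} they need not be orientable.

\subsection{Williams solenoid and weakly positive Heegaard diagram}

A \emph{branched 1--manifold} $K$ is a finite connected graph in which the edges at each vertex have a common tangent line, so that they leave the vertex on two sides. Any valence is allowed. A path in $K$ is \emph{smooth} if it does not backtrack and passes from one side to the other at each vertex.

Let $N\subset M$ be a handlebody fibred by disks over $K$. The projection $N\to K$ is a homotopy equivalence. Let $f$ be a diffeomorphism of $M$ which maps $N$ into $\Int N$ and fibres into fibres, and which induces an immersion $\bar f\colon K\to K$. We impose the two conditions used in \cite{WZ}.

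{\it Contracting condition:} the diameter of $f^i(D)$ tends to $0$ for each fibre $D$.

{\it Expanding condition:} $\|D\bar f^i(u)\|\geq c\kappa^i\|u\|$ for all $i\geq0$ and all tangent vectors $u$, with constants $c>0$, $\kappa>1$. Also $\Omega(\bar f)=K$, and $\bar f$ maps some neighborhood of each point onto an arc.

\begin{definition}
The set $\Lambda=\bigcap_{i\geq0}f^i(N)$ is a \emph{Williams solenoid attractor} with defining handlebody $N$. A \emph{repeller} is an attractor of $f^{-1}$.
\end{definition}

The map $f|_\Lambda$ is conjugate to the shift on the inverse limit of $\bar f$, and $\Lambda\subset\Omega(f)$ \cite{Wi1}.

Our constructions use one type of handlebody. Take a block $C=D\times[0,1]$ and handles $T_i=D_i\times[0,1]$, $1\leq i\leq n$, where $D$ and the $D_i$ are disks. Glue the ends of the handles to $2n$ disjoint disks in $D\times\{0,1\}$, using both faces. These disks may meet the rim of the face in arcs. The result is a \emph{standard handlebody} $N$. Its fibres are the disks $D\times\{t\}$, $0\leq t\leq1$, and $D_i\times\{t\}$, $0<t<1$. They extend to a smooth foliation of a neighborhood of $N$. The base $K$ has a central edge, coming from $C$, and $n$ other edges. The \emph{spine} $X$ of $N$ is a wedge of loops $e_1,\dots,e_n$ at the centre $v$ of $C$, where $e_i$ runs along the core of $T_i$ and is transverse to the fibres.

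\begin{definition}\label{good}
A \emph{standard pair} consists of disjoint standard handlebodies $N,N'\subset M$ of genus $n\geq2$ such that $M\setminus\Int(N\cup N')\cong\partial N\times[0,1]$. Objects belonging to $N'$ carry a prime. The pair is \emph{good} if the following hold.
\begin{enumerate}
\item The fibres of $N$ can be coherently oriented, and the fibres of $N'$ can be coherently co-oriented.
\item The boundary of a fibre of $T_1'$ is isotopic through the product to a curve on $\partial N$ which is transverse to the fibres and runs over every handle. The same holds with $N$ and $N'$ exchanged.
\end{enumerate}
\end{definition}

If $M$ is orientable, (1) just says that $K$ and $K'$ are orientable.

\begin{definition}\label{wp}
A Heegaard diagram $\{\alpha_1,\dots,\alpha_n\}\cup\{\beta_1,\dots,\beta_n\}$ on an oriented surface is \emph{weakly positive} if $\alpha_1\cap\beta_1\neq\emptyset$ and the curves can be oriented so that all intersection points lying on $\alpha_1\cup\beta_1$ are positive.
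\end{definition}

\subsection{Construction of the diffeomorphism $f$}

We say that a diffeomorphism $F$ of $M$ is \emph{braided on $X$} if $F(X)\subset\Int N$, the point $F(v)$ lies inside a handle, $F$ preserves the foliation near $v$, and each $F(e_i)$ is transverse to the fibres and runs through every handle at least twice.

\begin{proposition}\label{dyn}
Let $(N,N')$ be a standard pair. Suppose that $F$ is braided on $X$ and $F^{-1}$ is braided on $X'$. Then $F$ is isotopic to an $f$ such that $\Omega(f)$ consists of a Williams solenoid attractor and a Williams solenoid repeller, with defining handlebodies $N$ and $N'$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Along $e_i$, the fibres and their preimages under $F$ are two families of normal disks which agree near $v$. By uniqueness of tubular neighborhoods, after an isotopy near $X$ the map $F$ preserves the foliation on a neighborhood of $X$. Do the same for $F^{-1}$ near $X'$. The two changes do not interfere, since $F^{-1}(X')\subset N'$ is disjoint from $X$.

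{\bf Step 2:} Let $\sigma\colon N\to\Int N$ be a fibre preserving embedding which shrinks $C$ to a small box about $v$, and each $T_i$ to a thin tube about the rest of $e_i$. It extends to a diffeomorphism of $M$ which is isotopic to the identity and supported near $N$. Choose $\sigma'$ likewise and put $f_1=\sigma'^{-1}F\sigma$. Then $f_1=F\sigma$ on $N$ and $f_1^{-1}=F^{-1}\sigma'$ on $N'$. If the box and the tubes are thin enough, $f_1$ maps $N$ into $\Int N$ and fibres into fibres, and it contracts the fibres uniformly.

Give the non-central edges of $K$ length $1$. Each of them is mapped to a smooth path of length greater than $1$ which covers $K$. The central edge is mapped onto an arc inside a non-central edge, and we give it a length smaller than that of this arc. After reparametrizing $\sigma$ along the edges, the derivative of $\bar f_1$ has norm greater than $1$ everywhere. Every arc then has an iterate covering $K$, so $\Omega(\bar f_1)=K$. Both vertices have neighborhoods which are mapped onto arcs. Hence $N$ defines an attractor $\Lambda$. In the same way $N'$ defines a repeller $\Lambda'$.

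{\bf Step 3:} Enlarge $N$ and $N'$ by thin collars to $N_+$ and $N'_+$, so that $f_1(N_+)\subset\Int N$ and $f_1^{-1}(N'_+)\subset\Int N'$. Sliding along the product region gives a diffeomorphism $w$, isotopic to the identity and equal to it on $N\cup N'$, with $w(M\setminus N'_+)\subset N_+$. Put $f=wf_1$. Then $f=f_1$ on $N$ and $f^{-1}=f_1^{-1}$ on $N'$.

If $x\notin N'$, then $f_1(x)\notin N'_+$, so $f(x)\in N_+$ and $f^2(x)\in\Int N$. Thus every point outside $\Lambda'$ has a neighborhood which eventually enters each $f^i(N)$ and stays there. Such a point is non-wandering only if it lies in $\Lambda$.
\end{proof}

\section{Mutual braiding of the spines}\label{braid}

\begin{theorem}\label{mutual}
Let $(N,N')$ be a good pair. Every diffeomorphism $h$ of $M$ is isotopic to an $F$ such that $F$ is braided on $X$ and $F^{-1}$ is braided on $X'$.
\end{theorem}

One spine can be braided by Alexander's method, but this drags it across the other spine and may undo the braiding there. So we first braid everything except one arc of each spine. These two arcs are then treated simultaneously.

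\subsection{Braiding all but two arcs}

Remove $D_1\times(\frac13,\frac23)$ from the first handle of $N$. Call the remainder $P$, and let $a\subset e_1$ be the core of the removed part. It joins the two \emph{end disks} of $P$. Define $P'$ and $b\subset e_1'$ in the same way.

By Definition \ref{good}(2), $M\setminus\Int P'$ is obtained from $N$ by attaching a 2--handle $B$ along a curve transverse to the fibres, and then adding a collar. We take cylindrical coordinates
$$B=\{(\rho,\theta,z):\ \rho\leq1,\ -1\leq z\leq4\},\qquad B\cap N=\{\rho=1\},$$
such that each segment $\{\rho=1,\ \theta=\text{const}\}$ lies in a fibre. The arc $b$ consists of the axis $\rho=0$ and two vertical arcs of the collar.

Adding the \emph{pages} $\theta=\text{const}$ to the fibres gives a foliation $\FF$ of $(N\cup B)\setminus b$. Every leaf contains a page, because the attaching curve runs over every handle. A set is \emph{horizontal} if, after removing $b$, each of its components lies in a leaf. Symmetrically we have a foliation $\FF'$ of $(N'\cup B')\setminus a$. The leaves of $\FF$ can be coherently oriented and those of $\FF'$ coherently co-oriented. The following three facts, and Lemmas \ref{slab}, \ref{alex} and \ref{adapt}, hold for both foliations.

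(F1) A compact subset of $\Int(N\cup B)\setminus b$ can be pushed along the leaves into $\Int N$, by an isotopy fixed near $b$ and on a given compact subset of $\Int N$.

(F2) Suppose that $h$ preserves the foliation near $v$. Let $\ell$ be a loop in $(N\cup B)\setminus b$ which begins and ends like $h(e_i)$ and is homotopic to it in $M$. The initial direction of $\ell$ co-orients $\FF$. Transport this co-orientation along $\ell$ and call it \emph{forward}. Then $\ell$ also moves forward at its end. Indeed this is true of $e_i$ itself, and co-orientability along a loop is decided by a class in $H^1(M;\mathbb Z_2)$ which $h$ preserves. This class is $w_1(M)$ for $\FF$ and $0$ for $\FF'$.

(F3) An embedded arc made of horizontal arcs and forward arcs, which begins and ends with forward arcs, becomes transverse to $\FF$ after a small isotopy. One tilts each horizontal arc at the expense of its neighbors.

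Let $Q$ be empty, or the image of a fibre preserving embedding $P\to\Int N$. In the second case we assume \emph{general position}: the two faces of $C$, their images, and the images of the two end disks lie in six different fibres. A \emph{slab} is a product $S\times[0,1]\subset N\setminus\Int Q$ each of whose levels is a whole fibre with $\Int Q$ removed.

\begin{lemma}\label{slab}
There is a handlebody $U^+$, the union of $B$ and finitely many disjoint slabs, from which $(N\cup B)\setminus\Int Q$ is obtained by attaching 2--handles. If $Q\neq\emptyset$, its end disks lie in faces of two different slabs and miss the 2--handles.
\end{lemma}

\begin{proof}
Cut $N\setminus\Int Q$ along the six fibres above, or along the first two if $Q=\emptyset$. Each piece is a product $S\times[0,1]$, where $S$ is a disk with holes. It meets $B$ in $A\times[0,1]$ for a non-empty union of arcs $A\subset\partial S$. Hence $S$ is obtained from a collar of $A$ by attaching \emph{bands}.

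At each cutting fibre, the end of the piece on one side contains the ends of all pieces on the other side. Take a thin slab on the larger side. Each slab adds 1--handles to $B$, one for each band. What is left of a piece is a product meeting $U^+$ exactly in $S\times\{0,1\}\cup A\times[0,1]$. Adding it amounts to attaching one 2--handle for each band. An end disk of $Q$ lies in the face of its slab and is not covered by the adjacent piece.
\end{proof}

\begin{lemma}\label{alex}
Suppose that $h(P)\cap P'=\emptyset$. After composing $h$ with an isotopy of $M$ fixed near $P'$, the map $h|_P$ is a fibre preserving embedding into $\Int N$, in general position. Moreover $h(C)$ lies inside a handle, and the image of each edge of $X\cap P$ runs through every handle at least twice. If the fibres are co-oriented, we can prescribe whether $h|_P$ preserves or reverses the co-orientation.
\end{lemma}

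\begin{proof}
Use Lemma \ref{slab} with $Q=\emptyset$. By general position we can move $h(X\cap P)$ into $U^+\setminus b$, so that it meets the slabs only in horizontal arcs along the bands. We can also make $h$ foliation preserving near $v$, with $h(v)$ in a page whose leaf meets the inside of a handle. A half turn about a horizontal line through $h(v)$ switches the effect on the co-orientation.

Inside $B$ the graph is a tangle in a cylinder. On each strand, forward means either increasing or decreasing $\theta$, and by (F2) all strands move forward near $h(v)$. Apply Alexander's procedure \cite[Section 2.1]{Bi}: make the tangle polygonal, and replace each backward segment by a sawtooth of forward segments passing around the axis. This is an isotopy in $B$, fixed near $h(v)$. Markov stabilizations then add as many full forward turns about the axis as we wish to each edge. A full turn projects to a path over every handle.

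By (F3) and (F1) the graph becomes transverse to the fibres of $N$. Finally straighten $h$ near $X\cap P$ and shrink $P$ towards this graph, as in Steps 1 and 2 of Proposition \ref{dyn}. A small shift along the edges gives general position.
\end{proof}

\subsection{Adapted Heegaard surfaces}

Suppose that both $h|_P$ and $h^{-1}|_{P'}$ are as in Lemma \ref{alex}. Put
$$W=M\setminus\Int\,(h(P)\cup P').$$
The arcs $b$ and $h(a)$ are properly embedded in $W$, and their ends are four marked points of $\partial W$. Surfaces and isotopies in $W$ will be piecewise smooth. This is harmless, since they only serve to compare isotopy classes of tangles.

A \emph{based splitting} of $W$ consists of a handlebody $U\subset\Int W$ and four arcs from the marked points to $\Sigma=\partial U$, called \emph{tails}. We require that $W\setminus\Int U$ be obtained from a collar $\partial W\times[0,1]$, in which the tails are vertical, by attaching 1--handles away from the tails.

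\begin{definition}\label{adapted}
A based splitting is \emph{adapted to $\FF$} if $\Sigma\subset\Int(N\cup B)$ and the following hold.
\begin{enumerate}
\item The arc $b$ consists of two tails and an arc $b_0\subset\Sigma$.
\item There is a rectangle $Z\subset\Sigma$ which meets $b_0$ in two opposite sides, and is ruled by horizontal arcs joining these sides. The ends of $b_0$ are opposite corners of $Z$.
\item There is a finite union $E$ of disjoint disks in $\Sigma\setminus Z$, meeting $b_0$ in a finite set, such that $\Sigma\setminus(Z\cup E)$ is horizontal.
\item The other two tails are transverse to $\FF$ and end outside $b_0\cup Z\cup E$.
\end{enumerate}
\end{definition}

Nothing is required on $E$. The point is that disks can be made small by an isotopy of $\Sigma$.

\begin{lemma}\label{adapt}
There is a based splitting adapted to $\FF$, and it can be stabilized any number of times so as to remain adapted.
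\end{lemma}

\begin{proof}
Use Lemma \ref{slab} with $Q=h(P)$. In the middle level of each slab take the cores of the bands, with all endpoints at different heights $z\in(1,2)$. Extend each core radially to the axis, and widen it to a narrow horizontal ribbon whose two short sides lie on the axis. Choose the origin of $\theta$ and a small $\delta>0$ so that no ribbon enters a page with $0\leq\theta\leq\delta$.

Start with the sheared wedge
$$U_0=\bigcup_{0\leq t\leq1}\{\rho\leq\tfrac12,\ \theta=t\delta,\ t\leq z\leq t+2\}.$$
This is a ball which meets the axis in $b_0=\{\rho=0,\ 0\leq z\leq3\}$. Its boundary consists of the two horizontal faces $t=0$ and $t=1$ and a rectangle $Z$. For each $t$, the three sides of the displayed rectangle which are not on the axis form a horizontal ruling of $Z$, from $z=t$ to $z=t+2$. Thus $Z$ satisfies (2).

Thicken each ribbon $R$ slightly to one side. Consider an end of $R$, lying in the page $\theta_0\in(\delta,2\pi)$ over a short interval $J$ of heights. If the thickening there is towards decreasing $\theta$, add the sector
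$$\{\rho\leq\tfrac14,\ \delta\leq\theta\leq\theta_0,\ z\in J\}.$$
Otherwise add the sector with $\theta_0\leq\theta\leq2\pi$. The thickened ribbon and its two sectors form a 1--handle, attached to horizontal faces of $U_0$. The lateral annulus of this handle contains $R$ as a spanning rectangle, so the rest of the annulus is a disk. Let $U$ be the union of $U_0$ and these handles, and let $E$ be the union of these disks. Then $U\cap b=b_0\subset\partial U$, and (1) and (3) hold.

Each end of $h(a)$ is a point $(x,0)$ in the face of a slab $S\times[0,1]$. This slab has a band, because $h(P)$ passes through every fibre. Choose the core of one band through $(x,\frac12)$, and thicken its ribbon on the side away from $(x,0)$. Then $\{x\}\times[0,\frac12]$ is a tail as in (4).

Each slab shrinks onto its ribbons and its intersection with $B$. The set $U\cap B$ is a union of radial segments starting on $b_0$, so $B$ shrinks onto it, first in the $z$ direction and then radially. Hence $U^+\setminus\Int U$ is a collar in which the four tails are vertical. By Lemma \ref{slab}, $W$ is obtained from $U^+$ by adding 2--handles away from the tails, and a collar in which $b$ is vertical. Dually, this says that we have a based splitting.

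To stabilize, use one more ribbon. Take it along an arc in a page, with both ends on the axis at nearby unused heights in $(1,2)$. This adds an unknotted 1--handle in a ball disjoint from the tails.
\end{proof}

\begin{lemma}\label{RS}
After stabilizations, any two based splittings of $W$ are isotopic relative to $\partial W$.
\end{lemma}

\begin{proof}
By the Reidemeister--Singer theorem, two splittings of $W$ into a handlebody and a compression body become isotopic after stabilizations. (Its proof by Cerf theory \cite{La} does not use orientability, and applies to functions which are maximal on $\partial W$.) So it remains to compare two families of tails in one compression body $Y$.

Each family is vertical in the product obtained by cutting $Y$ along some system of disks. Since $n\geq2$, the components of $\partial W$ are aspherical. Hence the two systems are related by isotopies and slides, by the usual outermost arc argument (see \cite[Section 2]{Sc}). A slide can be made along an arc which misses the tails, and then the tails stay vertical. So we may assume that the systems agree. The two product structures are then isotopic relative to $\partial W$ (\cite[Lemma 3.5]{Wa}, and \cite{Hei} in the non-orientable case). During the resulting isotopy of the tails, their ends can be kept off the disks. This gives an isotopy of $Y$ fixed on $\partial W$, and it extends over $U$.
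\end{proof}

\subsection{Braiding the last two arcs}

\begin{proof}[Proof of Theorem \ref{mutual}]
{\bf Step 1: orientations.} Orient the loops of $X$ arbitrarily, and those of $X'$ by a co-orientation of the fibres of $N'$. This orients $a$ and $b$. By general position assume $h(P)\cap P'=\emptyset$, and apply Lemma \ref{alex} to $h|_P$.

An orientation of the leaves of $\FF$, followed by a local co-orientation $\nu$, gives a local orientation of $M$. Orient the leaves so that turning about $b$ in the direction $\nu$ is right-handed for this local orientation. The condition does not depend on $\nu$, since reversing $\nu$ reverses both the turn and the orientation.

At the initial point of $h(a)$, the leaves and the direction of $h(a)$ give a local orientation $o$ of $M$. Transport $o$ along $h(a)$. Co-orient $\FF'$ so that the positive direction of $h(\FF')$ turns about $h(a)$ right-handedly for $o$. Now apply Lemma \ref{alex} to $h^{-1}|_{P'}$, so that the images of the edges run in this positive direction. This changes $h$ by an isotopy which is constant near $P$, and so it respects the previous choices.

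{\bf Step 2: a common surface.} The manifold $W$ contains the foliation $\FF$ with axis $b$, and the foliation $h(\FF')$ with axis $h(a)$. Composing $h$ with an isotopy of $W$ relative to $\partial W$ moves the second foliation relative to the first, and leaves $h|_P$ and $h^{-1}|_{P'}$ unchanged. By Lemmas \ref{adapt} and \ref{RS}, we may therefore assume that one based splitting is adapted to both. Its surface $\Sigma$ carries two figures, $(b_0,Z,E)$ and $(a_0,Z',E')$. We may still move either figure by an isotopy of $\Sigma$ fixing the four ends of the tails, since only their relative position matters.

Shrink each disk of $E$ towards a point. Shrink $Z$ along its rulings towards the diagonal joining the ends of $b_0$. In the limit, $b_0\cup Z\cup E$ becomes a finite graph $\Gamma$, which by Definition \ref{adapted}(4) misses the ends of $a_0$. Define $\Gamma'$ similarly. Make the two graphs cross transversely, away from their vertices, and stop the shrinking just before the limit.

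Near a point of $\Gamma\cap\Gamma'$, each figure is either a single strand or a thin piece of its rectangle between two strands. We can take the rulings of each rectangle to follow the strands of the other figure. Now $a_0$ is transverse to $b_0$, misses $E$, and meets $Z$ in whole rulings. Hence $a_0$ is horizontal for $\FF$. Likewise $b_0$ is horizontal for $h(\FF')$.

{\bf Step 3: resolving the crossings.} At each point of $a_0\cap b_0$, push $h(a)$ to that side of $\Sigma$ which makes the crossing positive for $o$. Call the resulting arc $a^*$. Let $b^*$ be obtained by pushing $b$ to the opposite sides instead. The tangles $(a^*,b)$ and $(h(a),b^*)$ are isotopic. At a positive crossing, each of the two strands turns right-handedly about the other.

Follow $a^*$, transporting the forward direction of $\FF$. The leaves and the forward direction give the orientation $o$ at the initial point, and hence all along $a^*$. The first tail moves forward. Between crossings the arc is horizontal. At a crossing it arrives in one page, turns right-handedly about $b$, and leaves in another page. By Step 1 this turn is forward. The last tail continues transversely into $h(P)$, so it moves forward by (F2). By (F3) and (F1), $a^*$ is isotopic in $W\setminus b$, with its ends fixed, to an arc $\hat a\subset\Int N$ transverse to the fibres.

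The same argument applies to $b^*$, because by Step 1 a right-handed turn about $h(a)$ is forward for $h(\FF')$. So $b^*$ is isotopic in $W\setminus h(a)$ to an arc $\hat b\subset h(\Int N')$ transverse to $h(\FF')$. We take $\hat a$ and $\hat b$ smooth, and equal to $h(a)$ and $b$ near their ends.

Thus the tangles $(h(a),\hat b)$ and $(\hat a,b)$ are isotopic. Let $\psi$ be the end of a smooth isotopy, supported in $\Int W$, with $\psi(h(a))=\hat a$ and $\psi(\hat b)=b$. Put $F=\psi h$. Then $F=h$ on $P$ and $F(a)=\hat a$, while $F^{-1}=h^{-1}$ on $P'$ and $F^{-1}(b)=h^{-1}(\hat b)$. So $F$ is braided on $X$ and $F^{-1}$ is braided on $X'$.
\end{proof}

\section{Manifolds with stabilized or weakly positive Heegaard splittings}\label{man}

\begin{proposition}\label{pair}
Suppose that a Heegaard splitting $M=H\cup H'$ of genus $n\geq2$ is stabilized or has a weakly positive diagram. Then slightly smaller copies of $H$ and $H'$ form a good pair.
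\end{proposition}

\begin{proof}
Let the $\alpha_i$ bound disks in $H$ and the $\beta_i$ in $H'$. In the stabilized case take a diagram in which $\alpha_1$ and $\beta_1$ meet once and miss all the other curves. We make $H$ into a standard handlebody in which $\alpha_1$ bounds a fibre of $T_1$, and $\beta_1$ is transverse to the fibres and runs over every handle. We do this so that the fibres are coherently oriented or coherently co-oriented, whichever is wanted. The same construction, applied independently to $H'$, then finishes the proof.

Suppose that some $\alpha_i$ misses $\beta_1$. The surface cut along all the $\alpha$ curves is connected. So there is an arc, missing $\beta_1$ and with interior missing these curves, from such an $\alpha_i$ to an $\alpha_j$ which meets $\beta_1$. Slide $\alpha_i$ over $\alpha_j$ along this arc. The new curve meets $\beta_1$ exactly as $\alpha_j$ does. After repeating this, $\beta_1$ crosses every $\alpha_i$, always in the same direction. In the stabilized case it crosses each of them once. The curve $\alpha_1$ is unchanged.

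Remove from $H$ the handles dual to the $\alpha_i$. We get a ball with $2n$ spots, on which $\beta_1$ is a family of disjoint arcs. Orient $\beta_1$. Each spot contains only initial points or only terminal points of arcs, and we label it \emph{bottom} or \emph{top} accordingly.

The bottom spots with the adjacent halves of the arcs are disjoint contractible sets, so their complement in the sphere is connected. Hence neighborhoods of the top spots and their half arcs can be joined by bands into one disk, whose boundary separates top from bottom and meets each arc once. Identify the ball with $D\times[0,1]$, so that $\partial D\times[0,1]$ is a thin neighborhood of this circle. Enlarge the spots by thin strips along the arcs until they reach the rims, and enlarge the handles correspondingly. This gives the required standard handlebody, and $\beta_1$ co-orients its fibres. If $M$ is orientable, the fibres are also coherently oriented.

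It remains to get oriented fibres in the stabilized case. Here each spot meets only one arc, so the two labels on any arc may be exchanged. Since $\beta_1$ bounds a disk, $M$ can be oriented along it. Fix also an orientation of the ball, and exchange the labels on those arcs where the two orientations disagree. Orient each fibre so that, followed by the direction of $\beta_1$, it gives the orientation along $\beta_1$. All $n$ arcs then give the same orientation to the fibres of $C$, and each handle is traversed only once. So the orientations are coherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The manifold $M$ has a stabilized splitting of genus $n$. Apply Proposition \ref{pair}, Theorem \ref{mutual} and Proposition \ref{dyn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The first statement follows in the same way.

Hempel \cite[Theorem C]{He1} proved that every vertical splitting of an orientable Seifert fibred space over $S^2$ has a diagram in which all intersections are positive. For $S^2(a,b,c)$ such a splitting has genus two. Its diagram has an intersection point, since the manifold is not $S^1\times S^2\,\#\,S^1\times S^2$. So it is weakly positive after renumbering.

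For $M_0\,\#\,L(p,q)$, take the connected sum of a minimal genus diagram of $M_0$ and the usual diagram $\{\alpha_1\}\cup\{\beta_1\}$ of $L(p,q)$. It is weakly positive, and it has minimal genus because Heegaard genus is additive.
\end{proof}

\section{Manifolds which need a stabilization}\label{need}

In this section $M$ is orientable. We first extend the bound of Ma and Yu \cite{MY} to every genus.

\begin{proposition}\label{lower}
Suppose that $\Omega(f)$ consists of a Williams solenoid attractor $\Lambda$ and a Williams solenoid repeller $\Lambda'$, with defining handlebodies $N$ and $N'$. Then the genus of $N$ is at least $g(M)$. If equality holds, $\partial N$ is a Heegaard surface.
\end{proposition}

\begin{proof}
The forward orbit of a point outside $\Int N'$ stays outside $\Int N'$. So it accumulates on $\Lambda$ and enters $\Int N$. By compactness, after replacing $N$ by some $f^{-i}(N)$ we have $M=\Int N\cup\Int N'$.

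Consider compact connected submanifolds $Y\subset M$ whose interior contains the connected set $M\setminus\Int N'$. Let $g(Y)$ be the least genus of a handlebody from which $Y$ is obtained by attaching 2--handles and 3--handles. Start with $Y=N$, and note that always $\partial Y\subset\Int N'$.

A sphere in $\partial Y$ bounds a ball in $N'$. This ball lies outside $Y$, because $Y$ contains $\partial N'$, and we add it to $Y$. Suppose now that $\partial Y$ is non-empty and contains no sphere. Since $\pi_1(N')$ is free, the Loop Theorem gives a compressing disk for $\partial Y$ in $\Int N'$, with interior disjoint from $\partial Y$. If the disk lies outside $Y$, add it as a 2--handle. Neither of these operations increases $g(Y)$.

If the disk lies in $Y$, cut along it and keep the component containing $M\setminus\Int N'$. By the strong Haken theorem \cite{Sc}, a minimal genus Heegaard surface of $Y$ can be isotoped to meet this disk in one essential circle, and it then induces splittings of the pieces. If the disk is non-separating, the genus drops by one. If it is separating, the genus is shared between two pieces, and both have non-spherical boundary and hence positive genus. So this operation strictly decreases $g(Y)$.

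Each operation compresses $\partial Y$ or removes a sphere from it, so the process ends with $Y=M$. This proves the inequality. If equality holds, we never cut $Y$. Then $M$ is obtained from $N$ by attaching 2--handles and 3--handles, so $M\setminus\Int N$ is a handlebody.
\end{proof}

Let $H$ be a handlebody of genus $g\geq2$, and let $\mathcal D$ be the set of its meridians, that is, of essential curves in $\partial H$ which bound disks in $H$. Let $d$ be the distance in the curve complex of $\partial H$. We call a curve $c\subset\partial H$ which is essential in $H$ \emph{unsmoothable} if no homotopy equivalence from $H$ to a branched 1--manifold takes $c$ to the free homotopy class of a smooth loop.

\begin{lemma}\label{curve}
There are unsmoothable simple closed curves $c$ with $d(c,\mathcal D)$ arbitrarily large.
\end{lemma}

\begin{proof}
Fix a hyperbolic metric on $\partial H$. The projective measured laminations which have positive intersection number with every element of the closure $\overline{\mathcal D}$ form a non-empty open set \cite{Ma}. The minimal laminations whose complementary regions are ideal triangles are dense, so this open set contains one of them, say $\lambda$. Let simple closed geodesics $c_k$ converge projectively to $\lambda$.

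The distances $d(c_k,\mathcal D)$ tend to infinity, by Kobayashi's argument (see \cite{He2}). Otherwise, paths of a fixed length from $c_k$ to $\mathcal D$ would subconverge to a sequence of laminations from $\lambda$ to an element of $\overline{\mathcal D}$, in which consecutive terms have intersection number zero. All terms would have the same support as $\lambda$, contrary to the choice of $\lambda$.

Suppose that infinitely many $c_k$ are not unsmoothable. For each of them choose a homotopy equivalence $q_k\colon H\to K_k$ whose restriction to $c_k$ is a smooth loop. Make $q_k|_{\partial H}$ transverse to the midpoints of the edges, and let $\mu_k\subset\partial H$ be the preimage of these midpoints. There is no bigon between $c_k$ and $\mu_k$, since a smooth path is never a null-homotopic loop. Thus the trivial components of $\mu_k$ miss $c_k$, and we discard them. The other components are null-homotopic in $H$, so they are meridians. There is at least one, say $m_k$. After passing to a subsequence, $m_k$ converges to some $\mu\in\overline{\mathcal D}$, and a leaf of $\mu$ crosses $\lambda$ transversely.

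Lift a complementary triangle of $\lambda$ to $\mathbb H^2$. Every half-leaf of $\lambda$ is dense in $\lambda$, so it crosses that leaf of $\mu$ infinitely often, at angles bounded below. Hence each of the three spikes of the triangle is crossed by a lift of the leaf. For large $k$, we therefore find three lifts $\tilde c_1,\tilde c_2,\tilde c_3$ of $c_k$ close to the sides of the triangle. None of them separates the other two, and each pair is crossed by a lift of $m_k$.

Since there are no bigons, a lift of a component of $\mu_k$ meets each $\tilde c_i$ at most once. So we get a compact hexagon whose sides lie alternately in the $\tilde c_i$ and in the preimage $\tilde\mu_k$ of $\mu_k$. Any other arc of $\tilde\mu_k$ in the hexagon joins two different $\tilde c_i$, and cuts off a smaller hexagon of the same kind. We may thus assume that there is no such arc.

Map this hexagon to the universal covering tree of $K_k$. The three sides in $\tilde\mu_k$ go to midpoints of edges. The other three sides go to smooth paths which join these midpoints in pairs and pass through no further midpoint. So the three edges are distinct and pairwise adjacent, and therefore share a vertex. Any two of them leave this vertex on opposite sides. This is impossible, since a vertex has only two sides.
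\end{proof}

Let $c$ be unsmoothable and let $H\to K$ be a homotopy equivalence to a branched 1--manifold. The edges outside a maximal tree of $K$ form a basis of $\pi_1(H)$. A smooth loop $\gamma$ in $K$ reads a cyclically reduced word in this basis, whose length we denote by $|\gamma|$.

\begin{lemma}\label{word}
Let $m\geq4$ and $G=\pi_1(H)/\langle\!\langle c^m\rangle\!\rangle$. If two smooth loops $\gamma_1,\gamma_2$ in $K$ are conjugate in $G$, then $|\gamma_1|=|\gamma_2|$.
\end{lemma}

\begin{proof}
Let $r$ be the cyclically reduced word of $c$. We use Newman's Spelling Theorem \cite[Theorem IV.5.5]{LS}: a non-empty reduced word which is trivial in $G$ contains a subword of a cyclic permutation of $r^{\pm m}$, of length greater than $(m-1)|r|$.

Let $w$ be the word of a smooth loop. It contains no subword of length $|r|+1$ of a power of $r^{\pm1}$. Indeed such a subword would include every turn of the reduced loop representing $c$, and that loop would be smooth.

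Let $u$ be a shortest word equal to $w$ in $G$, and suppose $u\neq w$. Apply Newman's theorem to the free reduction of $wu^{-1}$. At most $|r|$ letters of the resulting subword come from $w$. So $u^{-1}$ contains more than $(m-2)|r|\geq m|r|/2$ consecutive letters of a relator, and $u$ can be shortened. This contradiction shows that $w$ is a shortest word.

The same holds for every power of $w$. Hence $|w|$ equals the stable length $\lim_{k\to\infty}|w^k|_G/k$, which depends only on the conjugacy class in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The lower bound is Proposition \ref{lower}. The upper bound follows from Theorem \ref{all} if $g(M)\geq1$, and from \cite{Gi,JNW} if $M=S^3$.

Fix $g\geq2$. By Lemma \ref{curve}, choose an unsmoothable $c$ with $d(c,\mathcal D)\geq g+2$. Let $M$ be obtained by gluing two copies of $H$ by the $m$-th power of the Dehn twist $t_c$. By Yoshizawa \cite{Yo}, for large $m\geq4$ this splitting has Hempel distance $2d(c,\mathcal D)-2>2g$. By Scharlemann and Tomova \cite{ST}, a Heegaard surface whose genus is less than half this distance is isotopic to the given one or to a stabilization of it. So $g(M)=g$, and the Heegaard surface of genus $g$ is unique. In particular, letting the distance grow gives infinitely many manifolds. Since the distance is at least three, $M$ is hyperbolic, by \cite{He2} and geometrization. By Mostow rigidity, $\operatorname{Out}(\pi_1(M))$ is finite.

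Suppose that $M$ carries an $f$ as in Proposition \ref{lower} with $N$ of genus at most $g$. Then $\partial N$ is a Heegaard surface of genus $g$, so $N$ is isotopic to one of the two copies of $H$. The meridians of the other copy are the curves $t_c^{\pm m}(\mathcal D)$. The twist $t_c^{\pm m}$ changes a loop only by inserting conjugates of $c^{\pm m}$, so these curves are trivial in $G$. Hence the quotient map $\pi_1(N)\cong\pi_1(H)\to G$ factors through $\pi_1(M)$.

Let $K$ be the base of $N$. Iterates of an arc give arbitrarily long smooth paths, so $K$ contains a smooth loop $\gamma$. Choose $j>0$ such that $f^j$ induces an inner automorphism of $\pi_1(M)$. The smooth loops $\bar f^{jk}(\gamma)$, $k\geq0$, are conjugate in $\pi_1(M)$, and hence in $G$. By Lemma \ref{word} they all have the same word length. Smooth paths in the maximal tree have bounded length, so these loops have bounded length in $K$. This contradicts the Expanding condition. Thus $s(M)=g+1$.
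\end{proof}

\begin{remark}
1. We do not have a necessary and sufficient condition for $s(M)=g(M)$. For instance, $s(M)\leq2$ for integer surgeries on the figure eight knot by \cite{WZ}, while for a general surgery on a two bridge knot Theorem \ref{all} gives only $s(M)\leq3$. The question in \cite{WZ} whether genus two suffices for all these surgeries is not settled here.

2. The lower bound $s(M)\geq g(M)$ has been proved only for orientable $M$.
\end{remark}

\begin{thebibliography}{BGPY}

\bibitem[BGPY]{BGPY} M. Barinova, V. Grines, O. Pochinka and B. Yu, \emph{Existence of an energy function for 3-dimensional chaotic ``sink-source'' cascades}, arXiv:2009.10457.

\bibitem[Bi]{Bi} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, 1974.

\bibitem[BH]{BH} B. Bode and C.-S. Hsueh, \emph{Mutual arc presentations and braided open books}, arXiv:2511.21837.

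\bibitem[BG]{BG} C. Bonatti and N. Guelman, \emph{Axiom A diffeomorphisms derived from Anosov flows}, J. Mod. Dyn. 4 (2010), 1--63.

\bibitem[Gi]{Gi} J. Gibbons, \emph{One-dimensional basic sets in the three-sphere}, Trans. Amer. Math. Soc. 164 (1972), 163--178.

\bibitem[Hei]{Hei} W. Heil, \emph{On $P^2$-irreducible 3-manifolds}, Bull. Amer. Math. Soc. 75 (1969), 772--775.

\bibitem[He1]{He1} J. Hempel, \emph{Positive diagrams for Seifert fibered spaces}, arXiv:math/9912087.

\bibitem[He2]{He2} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

\bibitem[JNW]{JNW} B. Jiang, Y. Ni and S. Wang, \emph{3-manifolds that admit knotted solenoids as attractors}, Trans. Amer. Math. Soc. 356 (2004), 4371--4382.

\bibitem[La]{La} F. Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. 23 (2014), 197--221.

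\bibitem[LS]{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[MY]{MY} J. Ma and B. Yu, \emph{Genus two Smale--Williams solenoid attractors in 3-manifolds}, arXiv:math/0610474.

\bibitem[Ma]{Ma} H. Masur, \emph{Measured foliations and handlebodies}, Ergodic Theory Dynam. Systems 6 (1986), 99--116.

\bibitem[MR]{MR} H. Morton and M. Rampichini, \emph{Mutual braiding and the band presentation of braid groups}, arXiv:math/9907017.

\bibitem[Ru]{Ru} L. Rudolph, \emph{Mutually braided open books and new invariants of fibered links}, Contemp. Math. 78 (1988), 657--673.

\bibitem[Sc]{Sc} M. Scharlemann, \emph{A strong Haken's theorem}, arXiv:2003.08523.

\bibitem[ST]{ST} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006), 593--617.

\bibitem[Sm]{Sm} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. 73 (1967), 747--817.

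\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem[WZ]{WZ} C. Wang and Y. Zhang, \emph{Alternating Heegaard diagrams and Williams solenoid attractors in 3-manifolds}, Topol. Methods Nonlinear Anal. 47 (2016), 769--798.

\bibitem[Wi1]{Wi1} R. Williams, \emph{One-dimensional non-wandering sets}, Topology 6 (1967), 473--487.

\bibitem[Wi2]{Wi2} R. Williams, \emph{Expanding attractors}, Publ. Math. IH\'ES 43 (1974), 169--203.

\bibitem[Yo]{Yo} M. Yoshizawa, \emph{High distance Heegaard splittings via Dehn twists}, arXiv:1212.1199.

\end{thebibliography}

\end{document}
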